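\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
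\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title[A short proof of the weight decomposition]
{A short proof of the weight decomposition of de Rham cohomology sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that the de Rham cohomology sheaves of
a smooth analytic space over a closed subfield of $\bC_p$ are functorially
graded by weights. We read the weight of a section from its pullbacks to
germs with good reduction, and we produce enough pure sections by turning a
uniformizer into a variable. This replaces the semi-stable alterations in the
original proof. We also correct one clause of the theorem in the analytic
topology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

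Let $X$ be a smooth Berkovich space over a complete non-Archimedean field $K$
of characteristic zero. The Poincar\'e lemma fails on $X$, in the analytic as
well as the \'etale topology. Its failure is measured by the \emph{de Rham
cohomology sheaves}
\[\sH^q_X=\Omega^{q,\mathrm{cl}}_X/\rd\Omega^{q-1}_X,\]
which are modules over the sheaf of constants $\fc_X=\sH^0_X$. Write
$\dlog u=\rd u/u$. In either topology, let $\Upsilon^q_X\subset\sH^q_X$ be the
$\fc_X$-submodule generated by the products
$\dlog u_1\wedge\dots\wedge\dlog u_q$ with $u_i$ in $\cO_X^*$. In the \'etale
topology, Berkovich \cite[\S4.5]{Berk07} introduced a further subsheaf
$\Psi_X\subset\sH^1_X$, which we recall in Section \ref{ss:log}. The purpose
of this article is to reprove the following theorem of Liu
\cite[Theorem 1.1]{Liu17}.

\begin{theorem}\label{th:main}
Let $X$ be a smooth $K$-analytic space, where $K$ embeds into $\bC_p$. In both
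topologies and for all $q\geq0$, there is a decomposition of $\fc_X$-modules
\[\sH^q_X=\bigoplus_{w\in\bZ}\sH^q_{X,w}\]
with the following properties.
\begin{enumerate}[(i)]
\item Only weights $q\leq w\leq 2q$ occur.

\item We have $\Upsilon^q_X\subset\sH^q_{X,2q}$. In the \'etale topology,
$\sH^1_{X,2}=\Upsilon^1_X$. In the analytic topology, $\sH^1_{X,2}$ is the
restriction of the \'etale sheaf $\Upsilon^1_X$, and it equals the analytic
sheaf $\Upsilon^1_X$ if $K$ is algebraically closed.

\item In the \'etale topology, $\sH^1_{X,1}=\Psi_X$.

\item Wedge products add weights, and pullbacks along morphisms of smooth
spaces preserve them. If $K'/K$ is a complete extension that embeds into
$\bC_p$ and $\varsigma\colon X'=X\widehat\otimes_KK'\to X$ is the projection,
then pullback induces isomorphisms
\[\varsigma^{-1}\sH^q_{X,w}\otimes_{\varsigma^{-1}\fc_X}\fc_{X'}
\xrightarrow{\sim}\sH^q_{X',w}.\]
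\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{ss:log}. As Liu observed, the case
$q=1$ settles the question in \cite[Remark 4.5.5]{Berk07} for these fields.

\begin{corollary}
For $X$ as in Theorem \ref{th:main}, the \'etale sheaf $\sH^1_X$ is the direct
sum of $\Upsilon^1_X$ and $\Psi_X$.
\end{corollary}

\begin{remark}
In \cite{Liu17}, the equality $\sH^1_{X,2}=\Upsilon^1_X$ is asserted in the
analytic topology for every $K$. This is false already for the affine line
over $\bQ_p$; see Example \ref{ex:counter}. Property (ii) is the corrected
statement. All other assertions of \cite[Theorem 1.1]{Liu17} are contained in
Theorem \ref{th:main}.
\end{remark}

For curves, the decomposition is due to Berkovich \cite[\S4.3]{Berk07}. In
higher dimension, the stalk at the generic point of a space with good
reduction is graded by the Frobenius weights of rigid cohomology. The
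difficulty is to show that a class of weight $w$ at such a point has weight
$w$ on a whole neighborhood. Liu uses semi-stable alterations to build charts
around all points, and compares the gradings given by different charts. He
then takes another semi-stable alteration and follows Frobenius into its
boundary strata \cite[Lemmas 3.2, 3.6, 3.11]{Liu17}. Another source of
Frobenius structures on de Rham cohomology is the Hyodo--Kato isomorphism. It
has been constructed for analytic spaces through logarithmic geometry
\cite{GK05,CN19} and through rigid analytic motives \cite{BGV23}.

We use neither these charts nor the Hyodo--Kato isomorphism. We call a section
\emph{pure of weight $w$} if its pullback to every germ with good reduction
has weight $w$. Functoriality and multiplicativity are then automatic. An
induction on the dimension shows that such pullbacks detect zero, so that the
sum of the weight sheaves is direct. The difficulty above is resolved in Lemma
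\ref{le:key}. Up to homotopy, a map from a germ with good reduction is a
Laurent polynomial in a uniformizer $\varpi$. Replacing $\varpi$ by a variable
$t$ does not change the pullback of a cohomology class, and for $|t|$ near $1$
the resulting family commutes with Frobenius up to homotopy.

The idea of deforming a uniformizer to a variable on which Frobenius acts by a
power comes from the work of Hyodo and Kato \cite{HK94}, and is a relative of
Dwork's trick. Our tubes are variants of those of Berthelot \cite{Bert97}. The
argument with divisors in Lemma \ref{le:log} and the passage between the two
topologies follow \cite[\S4]{Liu17}. Our two main inputs are also inputs of
\cite{Liu17}: the rigid cohomology of smooth varieties over finite fields, and
a local product theorem of Berkovich that rests on semi-stable reduction for
curves. Outside these cited results, an alteration appears once, over a finite
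field, in the proof of (ii).

Section \ref{ss:review} collects the background on cohomology and on germs.
In Section \ref{ss:weight} we obtain the decomposition in the \'etale
topology. In Section \ref{ss:log} we identify the two summands in degree one
and pass to the analytic topology.

\subsection*{Conventions and Notation}

\begin{itemize}
\item We put $C=\bC_p$ and fix an embedding $K\subset C$. The algebraic
closure $K^\ra$ of $K$ is dense in $C$. We write $X_C=X\widehat\otimes_KC$. A
valued field $L$ has valuation ring $L^\circ$ and residue field
$\widetilde L$.

\item For $x\in X$, we denote by $\cH(x)$ the completed residue field, by
$s(x)$ the transcendence degree of $\widetilde{\cH(x)}$ over $\widetilde K$,
and by $H^q(X,x)$ the stalk of $\sH^q_X$ in the analytic topology. A morphism
from the germ $(X,x)$ is a morphism defined on some open neighborhood of $x$.

\item Let $\bar x$ be a geometric point over $x$, and $G_x$ the absolute Galois
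group of $\cH(x)$. The restriction of an \'etale sheaf $\mathscr F$ to the
analytic topology has stalk $(\mathscr F_{\bar x})^{G_x}$
\cite[\S4.2]{Berk93}. Taking invariants is exact on discrete
$\bQ[G_x]$-modules, so
\begin{equation}\label{eq:inv}
H^q(X,x)=(\sH^q_{X,\bar x})^{G_x}.
\end{equation}
Thus the analytic sheaf $\sH^q_X$ is the restriction of the \'etale one.

\item Discs and annuli are centered at $0$ and have coordinate $t$. If $E$ is
one of them and $y\in Y$, then $\{y\}\times E$ is the whole fiber of
$Y\times E$ over $y$.

\item For a tuple $z=(z_i)$ in a valued field, we put $|z|=\max_i|z_i|$ and
$\sz z=\max(1,|z|)$.

\item A \emph{Weil $Q$-number of weight $w$} is an algebraic number whose
complex conjugates all have absolute value $Q^{w/2}$.
\end{itemize}

\section{Review of Monsky--Washnitzer cohomology}\label{ss:review}

In this section, analytic spaces are over $C$. We recall the cohomology of
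germs with good reduction, and the way other germs are built from them.

\begin{definition}[Model]
A \emph{model} is a smooth $k^\circ$-algebra $A$, where $k\subset C$ is a
finite unramified extension of $\bQ_p$, such that $\widetilde A=A/pA$ is
geometrically integral over $\widetilde k$. Let $Y_A$ be the analytification
of $\Spec(A\otimes_{k^\circ}C)$. Let $Y_A^\circ\subset Y_A$ be the affinoid
domain on which $|a|\leq1$ for all $a\in A$, and $y_A\in Y_A^\circ$ the unique
point that reduces to the generic point. To \emph{shrink} $A$ is to enlarge
$k$ and then invert an element not divisible by $p$.
\end{definition}

We have $|a(y_A)|=1$ for $a\in A\setminus pA$. Shrinking does not change the
germ $(Y_A,y_A)$. The compact sets $Y_{A'}^\circ$, for $A'$ a shrinking of
$A$, have intersection $\{y_A\}$, so every neighborhood of $y_A$ contains one
of them. In particular, after shrinking $A$, a given function near $y_A$ can
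be approximated arbitrarily well at $y_A$ by elements of
$A\otimes_{k^\circ}\bQ_p^\ra$.

Put $Q=\#\widetilde k$ and $U=\Spec\widetilde A$. Let $H^\bullet(A)$ be the
cohomology of the complex of forms defined on some neighborhood of $Y_A^\circ$
in $Y_A$. We take the following facts as known.

\begin{itemize}
\item There is a functorial isomorphism
$H^q(A)\simeq H^q_\rig(U/k)\otimes_kC$, and this space is finite dimensional
(\cite{Bert97}; see \cite[Corollary 5.5.2]{Berk07} for the extension of
scalars). Classes in $H^q_\rig(U/k)$ are represented by forms defined over $k$.

\item Let $\Fr$ be the $C$-linear endomorphism of $H^q(A)$ induced by the
$Q$-power Frobenius of $U$. A \emph{lift of $\Fr^i$} is a morphism $\psi$,
defined over $k$, from a neighborhood of $Y_A^\circ$ to $Y_A$, such that
$|\psi^*a-a^{Q^i}|\leq|p|$ on $Y_A^\circ$ for all $a\in A$. Lifts exist, and
each of them induces $\Fr^i$ on $H^q(A)$ \cite{MW68,vdP86}.

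\item The eigenvalues of $\Fr$ on $H^q(A)$ are Weil $Q$-numbers of integral
weights between $q$ and $2q$ \cite[\S2]{Chi98}. Grouping the generalized
eigenspaces by weight gives a decomposition $H^q(A)=\bigoplus_wH^q(A)_w$,
which is defined over $k$.

\item Suppose that $U$ is dense and open in a smooth projective variety $Z$,
and that the irreducible components $D_i$ of the divisor $Z\setminus U$ are
geometrically irreducible. Then there is an exact sequence
\begin{equation}\label{eq:gysin}
H^1_\rig(Z/k)\to H^1_\rig(U/k)\xrightarrow{\res}\bigoplus_ik\cdot D_i
\to H^2_\rig(Z/k).
\end{equation}
The last map is the cycle class map, and $\res(\dlog a)=\DIV(\widetilde a)$
for $a\in A$ with invertible reduction $\widetilde a$ \cite{Bert97,Pet03}. The
first term is pure of weight $1$ \cite{KM74}.
\end{itemize}

A lift $\psi$ of $\Fr$ fixes $y_A$, and for every shrinking $A'$ some power of
$\psi$ is a lift of Frobenius for $A'$. Hence
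$H^q(Y_A,y_A)=\varinjlim_{A'}H^q(A')$ inherits a grading
\begin{equation}\label{eq:grading}
H^q(Y_A,y_A)=\bigoplus_{w=q}^{2q}H^q(Y_A,y_A)_w,
\end{equation}
which does not change when $A$ is shrunk. A class has weight $w$ if and only
if it is killed by $P(\psi^*)$ for some nonzero polynomial $P$ whose roots are
Weil $Q$-numbers of weight $w$. Since $\psi^*$ is multiplicative, wedge
products add weights.

\begin{example}\label{ex:dlog}
If two invertible functions satisfy $|u/u'-1|<1$, then $\dlog u-\dlog u'$ is
exact, because the series for $\log(u/u')$ converges. Let $a\in A$ have
invertible reduction. Comparing $\psi^*a$ with $a^Q$, we get
$\dlog a\in H^1(A)_2$. Now let $u$ be any invertible function near $y_A$.
After shrinking $A$, we have $|u/(ca)-1|<1$ at $y_A$ for some such $a$ and some
$c\in C^*$. Therefore $\dlog u\in H^1(Y_A,y_A)_2$.
\end{example}

\begin{lem}\label{le:local}
Let $x$ be a point of a smooth space $X$, and put $n=\dim_xX$.
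\begin{enumerate}
\item If $s(x)<n$, then $x$ is in the image of an \'etale morphism
$Y\times E\to X$, where $Y$ is smooth of dimension $n-1$ and $E$ is an open
disc or an open annulus.
\item If $s(x)=n$, then $(X,x)\simeq(Y_A,y_A)$ for some model $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Proposition 2.3.1]{Berk07}. For (2), choose functions
$T=(T_1,\dots,T_n)$ near $x$ that lift a transcendence basis of
$\widetilde{\cH(x)}$ over $\widetilde C$. Add to $T$ a system of \'etale
coordinates multiplied by a small $c\in C$. The Jacobian at $x$ is a monic
polynomial in $c$, so we can arrange that $T\colon(X,x)\to\bA^n$ is \'etale.
It maps $x$ to the Gauss point $\eta$. In particular $\widetilde{\cH(x)}$ is
finitely generated over the perfect field $\widetilde C$, and we may start
again with a separating transcendence basis.

The field $\cH(\eta)$ has divisible value group, and its finite extensions
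have no defect \cite[\S\S3.6.2, 5.3.2]{BGR84}. So $\cH(x)/\cH(\eta)$ is
unramified. For suitable $k$, the residue extension has a generator with
minimal polynomial in $\widetilde k[T][S]$. Lift this polynomial to a monic
$\Pi\in k^\circ[T][S]$, and put $A=k^\circ[T,S,1/\partial_S\Pi]/(\Pi)$. Then
$\cH(y_A)\simeq\cH(x)$ over $\cH(\eta)$. Finite \'etale covers of the germ
$(\bA^n,\eta)$ are equivalent to finite \'etale $\cH(\eta)$-algebras
\cite[Theorem 3.4.1]{Berk93}, so the two germs are isomorphic.
\end{proof}

\begin{lem}\label{le:laurent}
Let $Y$ be a smooth space.
\begin{enumerate}
\item Let $E$ be an open disc or an open annulus. Up to an exact form, every
closed form on $Y\times E$ equals $\alpha+\dlog t\wedge\beta$, where
$\alpha,\beta$ are closed forms on $Y$, and $\beta=0$ if $E$ is a disc. If $E$
is an annulus and $\dlog t\wedge\beta$ is exact, then $\beta$ is exact.

\item Let $E$ be a closed disc or a closed annulus, $y\in Y$, and $h$ a
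morphism from a neighborhood of $\{y\}\times E$ in $Y\times\bA^1$ to a smooth
space $V$. For $\tau\in E(C)$, let $h_\tau\colon(Y,y)\to V$ be its restriction
to $t=\tau$. Then for every closed $q$-form $\omega$ on $V$, the class of
$h_\tau^*\omega$ in $H^q(Y,y)$ is independent of $\tau$.
\end{enumerate}
\end{lem}

In the situation of (2), we call the morphisms $h_\tau$ \emph{homotopic in $V$}.

\begin{proof}
Expand a closed form as $\sum_jt^j(\alpha_j+\dlog t\wedge\beta_j)$. Then
$\rd\alpha_j=0$ and $\rd\beta_j=j\alpha_j$. The terms with $j\neq0$ therefore
add up to the differential of $\sum_{j\neq0}t^j\beta_j/j$, which converges
since $E$ is open. The same expansion shows that the coefficient of
$t^0\dlog t$ in an exact form is exact. This proves (1).

In (2), compactness shows that $h$ is defined on $Y'\times E'$, for an open
neighborhood $Y'$ of $y$ and an open disc or annulus $E'\supset E$. Apply (1)
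to $h^*\omega$. Every $h_\tau^*\omega$ then has the class of $\alpha$.
\end{proof}

\section{Weights in the \'etale topology}\label{ss:weight}

Throughout this section, sheaves are taken in the \'etale topology.

\begin{definition}[Pure section]\label{de:pure}
Let $X$ be a smooth $K$-analytic space. A \emph{test} of $X$ is a morphism
$g\colon(Y_B,y_B)\to X_C$, where $B$ is a model of any dimension. A section
$\omega\in\sH^q_X(X)$ is \emph{pure of weight $w$} if
$g^*\omega\in H^q(Y_B,y_B)_w$ for every test $g$. We define
$\sH^q_{X,w}\subset\sH^q_X$ to be the subsheaf of sections that are \'etale
locally pure of weight $w$.
\end{definition}

\begin{remark}\label{re:formal}
Pullbacks and wedge products of pure sections are pure, of the expected
weights. Sections of $\fc_X$ are pure of weight $0$, so $\sH^q_{X,w}$ is a
$\fc_X$-module. By Example \ref{ex:dlog}, every $\dlog u$ is pure of weight
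$2$. Continuous automorphisms of $C$ carry models to models and preserve the
weights of Weil numbers. So purity is invariant under Galois conjugation, and
does not depend on the embedding of $K$ into $C$.
\end{remark}

The next lemma says that there are enough germs with good reduction.

\begin{lem}\label{le:induction}
Let $X$ be a smooth $C$-analytic space.
\begin{enumerate}
\item A section of $\sH^q_X$ over $X$ that is killed by all tests is zero.
\item Every geometric stalk $\sH^q_{X,\bar x}$ is spanned by classes
\begin{equation}\label{eq:basic}
g^*\omega\wedge\dlog u_1\wedge\dots\wedge\dlog u_j.
\end{equation}
Here $g\colon(X',x')\to(Y_A,y_A)$ is a morphism from an \'etale neighborhood
of $\bar x$ to the germ of a model, $\omega\in H^{q-j}(Y_A,y_A)$ is
homogeneous for \eqref{eq:grading}, and $u_i\in\cO^*_{X',x'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the dimension. Both assertions concern the germ of a
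section $\xi$ at a geometric point $\bar x$ over some $x\in X$, and we may
replace $X$ by an \'etale neighborhood. So assume that $\xi$ is a closed form.
If $s(x)=\dim_xX$, as is always the case in dimension zero, both assertions
follow from Lemma \ref{le:local} (2). Otherwise, by Lemmas \ref{le:local} (1)
and \ref{le:laurent} (1), we may assume that
\[X=Y\times E,\qquad\xi=\alpha+\dlog t\wedge\beta.\]
The induction hypothesis for $\alpha$ and $\beta$ gives (2).

For (1), pick $\tau\in E(C)$. Restriction to $t=\tau$ shows that $\alpha$ is
killed by all tests of $Y$, so its class vanishes. It remains to show that
$\beta$ is killed by every test $g\colon(Y_B,y_B)\to Y$, when $E$ is an
annulus. Put $B'=B[t,t^{-1}]$. Then $y_{B'}$ is the Gauss point of the fiber
over $y_B$, and $(g,\tau t)\colon(Y_{B'},y_{B'})\to Y\times E$ is a test.
Hence $\dlog t\wedge g^*\beta$ is exact on a neighborhood of $y_{B'}$. This
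neighborhood contains $\{y_B\}\times\{\rho\leq|t|\leq\rho'\}$ for some
$\rho<\rho'<1$. It therefore contains $Y'\times\{\rho<|t|<\rho'\}$ for a
neighborhood $Y'$ of $y_B$. By Lemma \ref{le:laurent} (1), the form
$g^*\beta$ is exact on $Y'$.
\end{proof}

We will show that the classes \eqref{eq:basic} are locally pure. In order to
move the coordinates of a map to $Y_A$ freely, we thicken a neighborhood of
$Y_A^\circ$ to an open subset of affine space.

\begin{definition}[Tube]
Write a model as $A=k^\circ[z]/I$, where $z=(z_1,\dots,z_N)$ and $I$ is
generated by $f=(f_1,\dots,f_l)$. By smoothness, the surjection
$k^\circ[z]/I^2\to A$ has a section. In other words, there is
$R\in k^\circ[z]^N$ with $R\equiv z\bmod I$ and $f(R)\equiv0\bmod I^2$. Fix a
positive integer $m\geq\max_i\deg f_i$ that also bounds the degrees of the
coefficients in some expressions of $R-z$ by the $f_i$ and of $f(R)$ by the
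$f_if_j$. Then
\begin{equation}\label{eq:newton}
|R(z)-z|\leq|f(z)|\sz z^m,\qquad|f(R(z))|\leq|f(z)|^2\sz z^m
\end{equation}
for $z$ with coordinates in any complete extension of $C$. For $\lambda>1$ with
\begin{equation}\label{eq:lambda}
|p|\lambda^{4m}<1,
\end{equation}
the \emph{tube} $V_\lambda$ is the open subset of the analytic space $\bA^N$
given by
\[\sz z<\lambda,\qquad|f(z)|\sz z^{3m}<1.\]
\end{definition}

The sets $Y_A\cap V_\lambda$ form a basis of neighborhoods of $Y_A^\circ$ in
$Y_A$. We put $F(z)=(z_1^Q,\dots,z_N^Q)$.

\begin{lem}\label{le:tube}
Tubes have the following properties. Here $(Y,y)$ is any smooth germ over $C$.
\begin{enumerate}
\item Let $g\colon(Y,y)\to V_\lambda$ and $g'\colon(Y,y)\to\bA^N$ satisfy
$|g-g'|\leq\lambda^{-4m}$ at $y$. Then $g'(y)\in V_\lambda$, and $g,g'$ are
homotopic in $V_\lambda$.

\item There is a retraction $r\colon V_\lambda\to Y_A\cap V_\lambda$, defined
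over $k$ and compatible with change of $\lambda$, such that every
$g\colon(Y,y)\to V_\lambda$ is homotopic to $r\circ g$ in $V_\lambda$.

\item If $\mu>1$ and $\mu^{Q^i}\leq\lambda$, then $F^i(V_\mu)\subset V_\lambda$,
and the restriction of $r\circ F^i$ to $Y_A\cap V_\mu$ is a lift of $\Fr^i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $z\in V_\lambda$ and $|v|\leq\lambda^{-4m}$. Then
$\sz{z+v}=\sz z$ and $|f(z+v)-f(z)|\leq|v|\sz z^m<\sz z^{-3m}$. Thus
$z+v\in V_\lambda$, and $g+t(g'-g)$ with $|t|\leq1$ is a homotopy.

For (2), we use Newton's method. Let $z\in V_\lambda$ and
$\theta=|f(z)|\sz z^m<1$. By \eqref{eq:newton} and induction, the iterates of
$R$ satisfy
\[\sz{R^j(z)}=\sz z,\qquad
|R^{j+1}(z)-R^j(z)|\leq|f(R^j(z))|\sz z^m\leq\theta^{2^j}.\]
They converge uniformly on compact sets to a retraction $r$, and $v=r(z)-z$
satisfies $|v|\leq\theta$. For $|t|\leq1$, Taylor's formula gives
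\[|f(z+tv)-f(z)-tf'(z)v|\leq|v|^2\sz z^m\leq|f(z)|^2\sz z^{3m}\leq|f(z)|.\]
Since $f(z+v)=0$, the case $t=1$ gives $|f'(z)v|\leq|f(z)|$. It follows that
$|f(z+tv)|\leq|f(z)|$, and hence $z+tv\in V_\lambda$, for all $|t|\leq1$.

For (3), the polynomials $f_j(F^i(z))-f_j(z)^{Q^i}$ are divisible by $p$ and
have degree at most $mQ^i$. For $z\in V_\mu$ we therefore have
$\sz{F^i(z)}=\sz z^{Q^i}<\lambda$ and
\[|f(F^i(z))|\sz{F^i(z)}^{3m}\leq
\max\bigl((|f(z)|\sz z^{3m})^{Q^i},\,|p|\lambda^{4m}\bigr)<1.\]
On $Y_A^\circ$ we have $|r(F^i(z))-F^i(z)|\leq|f(F^i(z))|\leq|p|$, which gives
the last assertion.
\end{proof}

\begin{theorem}\label{th:weight}
Let $X$ be a smooth $K$-analytic space. Then
$\sH^q_X=\bigoplus_w\sH^q_{X,w}$, and properties (i) and (iv) of Theorem
\ref{th:main} hold in the \'etale topology.
\end{theorem}

\begin{proof}
Fix a geometric point $\bar x$ of $X_C$. Let $M$ and $M_w$ be the stalks of
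$\sH^q_X$ and $\sH^q_{X,w}$ at its image. They are vector spaces over
$\fc_{X,\bar x}=K^\ra$. Let $M'$ and $M'_w$ be the corresponding stalks for
$X_C$. Pullback gives a map
\[\iota\colon M\otimes_{K^\ra}C\to M',\qquad
\iota(M_w\otimes_{K^\ra}C)\subset M'_w.\]
The \'etale neighborhoods of $\bar x$ of the form $W\widehat\otimes_LC$, with
$L\subset C$ finite over $K$ and $W$ \'etale over $X\otimes_KL$, are cofinal.
This follows from the density of $K^\ra$ in $C$, Krasner's lemma and
\cite[Theorem 3.4.1]{Berk93}. In particular, $\cO_{X,\bar x}$ is dense in
$\cO_{X_C,\bar x}$ for the seminorm at $\bar x$.

\textbf{Step 1.} \emph{The sum of the $M'_w$ is direct.} A relation
$\sum_w\xi_w=0$ with $\xi_w\in M'_w$ holds on an \'etale neighborhood on which
each $\xi_w$ is pure of weight $w$. By \eqref{eq:grading}, every test of this
neighborhood kills each $\xi_w$. So $\xi_w=0$ by Lemma \ref{le:induction} (1).

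\textbf{Step 2.} \emph{The map $\iota$ is injective.} Suppose that
$\sum_ic_i\xi_i=\rd\eta$, where the $\xi_i$ are closed forms representing
elements of $M$ and the $c_i\in C$ are linearly independent over $K^\ra$. We
may assume that this holds on $W_0\widehat\otimes_LC$, where $W_0$ is an
affinoid neighborhood of the marked point in some $W$ as above, and that the
$\xi_i$ are defined on $W_0$. The $L$-Banach space $C$ is of countable type,
so there are continuous $L$-linear maps $\ell_i\colon C\to L$ with
$\ell_i(c_j)=\delta_{ij}$ \cite[\S2.7.2]{BGR84}. Applying
$1\widehat\otimes\ell_i$ shows that $\xi_i$ is exact.

\textbf{Step 3.} \emph{The images of the $M_w$ with $q\leq w\leq2q$ span
$M'$.} Consider a class \eqref{eq:basic} on $X_C$, with $\omega$ of weight
$w_0$. Then $w=w_0+2j$ lies between $q$ and $2q$. By shrinking $A$ and by
linearity, we may assume that $\omega$ is a closed form on some
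$Y_A\cap V_\lambda$, defined over $k$, with class in $H^{q-j}(A)_{w_0}$. By
Lemma \ref{le:key} below, $r^*\omega$ is pure of weight $w_0$ on $V_\lambda$.

View $g$ as a map to $V_\lambda$, so that $g^*\omega=g^*r^*\omega$. Replace
the coordinates of $g$ and the $u_i$ by close approximations in
$\cO_{X,\bar x}$. By Lemma \ref{le:tube} (1) and Example \ref{ex:dlog}, this
does not change the class of
$g^*r^*\omega\wedge\dlog u_1\wedge\dots\wedge\dlog u_j$. This form is now
defined on some $W$ as above, with $k\subset L$, and it is pure of weight $w$
on $W\widehat\otimes_LC$. Since $W\widehat\otimes_KC$ is a disjoint union of
Galois conjugates of that space, the form defines an element of $M_w$ by
Remark \ref{re:formal}.

The three steps show that $\iota$ is bijective, that
$M=\bigoplus_{w=q}^{2q}M_w$ with all other $M_w$ zero, and that
\begin{equation}\label{eq:bc}
M_w\otimes_{K^\ra}C\xrightarrow{\sim}M'_w.
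\end{equation}
For an extension $K'/K$ as in (iv), choose embeddings $K\subset K'\subset C$.
By \eqref{eq:bc} for $K$ and for $K'$, the base change map on a geometric
stalk becomes bijective after extending scalars to $C$. So it is bijective.
The rest of (iv) is in Remark \ref{re:formal}.
\end{proof}

It remains to prove the lemma on which the construction rests.

\begin{lem}\label{le:key}
Let $A$ be a model, and $\omega$ a closed $q$-form on $Y_A\cap V_\lambda$ whose
class lies in $H^q(A)_w$. Then $\alpha=r^*\omega$ is pure of weight $w$ on
$V_\lambda$.
\end{lem}

\begin{proof}
Let $g\colon(Y_B,y)\to V_\lambda$ be a test, where $y=y_B$.

\textbf{Step 1.} \emph{We write $g$ as a Laurent polynomial in a uniformizer.}
After shrinking $B$, Lemma \ref{le:tube} (1) lets us assume that
$g\in(B\otimes L)^N$ for a finite extension $L$ of $\bQ_p$. Enlarging the
fields, we may assume that $A$ and $B$ are models over the same $k$, and that
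$L/k$ is totally ramified. Then $L^\circ=k^\circ[\varpi]$ for a uniformizer
$\varpi$. Let $e\geq0$ be minimal with
$\varpi^eg\in(B\otimes_{k^\circ}L^\circ)^N$. Elements of
$B\otimes_{k^\circ}L^\circ$ not divisible by $\varpi$ have absolute value $1$
at $y$, so $\sz{g(y)}=|\varpi|^{-e}$. Choose
\[G\in t^{-e}B[t]^N\quad\text{with}\quad G_\varpi=g,\]
where $G_\tau$ denotes the value of $G$ at $t=\tau$.

\textbf{Step 2.} \emph{The family $G$ stays in the tube.} We claim that
\begin{equation}\label{eq:stay}
\sz G\leq|t|^{-e}<\lambda\quad\text{and}\quad|f(G)|<|t|^{3me}
\qquad\text{on }\{y\}\times\{|\varpi|\leq|t|<1\}.
\end{equation}
The first inequalities are clear. For the last one, write
$f_i(G)=\sum_{j\geq-me}b_jt^j$ with $b_j\in B$. By \eqref{eq:lambda}, a term
with $b_j\in pB$ has absolute value at most $|p||t|^{-me}<|t|^{3me}$. A term
with $b_j\notin pB$ has absolute value exactly $|t|^j$. Suppose that a term of
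the second kind had $j\leq3me$. The one with the smallest $j$ would then
strictly dominate all other terms at $t=\varpi$. This would give
$|f_i(g(y))|\geq|\varpi|^{3me}=\sz{g(y)}^{-3m}$, contradicting
$g(y)\in V_\lambda$. So every term is smaller than $|t|^{3me}$, and
\eqref{eq:stay} follows.

Thus $G$ maps this fiber into $V_\lambda$, and Lemma \ref{le:laurent} (2) gives
\begin{equation}\label{eq:constant}
G_\tau^*\alpha=g^*\alpha\ \text{ in }H^q(Y_B,y),
\qquad\tau\in C,\ |\varpi|\leq|\tau|<1.
\end{equation}
Moreover, for any given $1<\mu\leq\lambda$, we have $G_\tau(y)\in V_\mu$ once
$|\tau|$ is close to $1$.

\textbf{Step 3.} \emph{For $|\tau|$ close to $1$, the family commutes with
Frobenius.} Let $\psi$ be a lift of $\Fr$ for $B$, and fix $i\geq0$. Raising
to the power $Q^i$ is additive modulo $p$, and $|b^{Q^i}-(\psi^i)^*b|\leq|p|$
at $y$ for $b\in B$. Hence
\[|F^i\circ G_\tau-G_{\tau^{Q^i}}\circ\psi^i|\leq|p||\tau|^{-eQ^i}
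\quad\text{at }y.\]
For $|\tau|$ close to $1$, the right side is less than $\lambda^{-4m}$ by
\eqref{eq:lambda}, and $|\tau|^{Q^i}\geq|\varpi|$. Since $\psi$ fixes $y$,
Lemma \ref{le:tube} (1) and \eqref{eq:constant} then give
\begin{equation}\label{eq:commute}
G_\tau^*(F^i)^*\alpha=(\psi^i)^*G_{\tau^{Q^i}}^*\alpha=(\psi^i)^*g^*\alpha
\ \text{ in }H^q(Y_B,y).
\end{equation}

Now choose a nonzero polynomial $P=\sum_ic_iT^i$, whose roots are Weil
$Q$-numbers of weight $w$, such that $P(\Fr)$ kills the class of $\omega$ in
$H^q(A)$. By Lemma \ref{le:tube} (3), there is $1<\mu\leq\lambda$ such that
the closed form $\beta=\sum_ic_i(F^i)^*\alpha$ is defined on $V_\mu$ and its
restriction to $Y_A\cap V_\mu$ is exact. Take $|\tau|$ so close to $1$ that
$G_\tau(y)\in V_\mu$ and that \eqref{eq:commute} holds for all $i\leq\deg P$.
Lemma \ref{le:tube} (2), applied to $V_\mu$, yields
\[P(\psi^*)g^*\alpha=G_\tau^*\beta=(r\circ G_\tau)^*\beta=0
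\ \text{ in }H^q(Y_B,y).\]
So $g^*\alpha$ has weight $w$.
\end{proof}

\begin{remark}
Consider any decomposition of the sheaves $\sH^q_X$ that is functorial, is
stable under base change, and induces \eqref{eq:grading} on the germs of
models. Its summand of weight $w$ is contained in $\sH^q_{X,w}$ by Definition
\ref{de:pure}, and hence equals it. In particular, our decomposition is the
one in \cite{Liu17}.
\end{remark}

\section{Logarithmic one-forms}\label{ss:log}

We now determine the two summands of $\sH^1_X$ and complete the proof of
Theorem \ref{th:main}. The argument for the following lemma is taken from
\cite[\S4]{Liu17}, except that we alter only the special fiber.

\begin{lem}\label{le:log}
Let $A$ be a model. Every class $\omega\in H^1(Y_A,y_A)_2$ becomes a $C$-linear
combination of classes $\dlog u$ on some \'etale neighborhood of $y_A$.
\end{lem}

\begin{proof}
Shrink $A$ so that $\omega$ comes from $H^1(A)_2$. By
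\cite[Theorem 4.1]{dJ96}, after enlarging $k$, some finite separable extension
of the fraction field of $\widetilde A$ is the function field of a smooth
projective geometrically integral variety $Z$. Lift a minimal polynomial, as
in Lemma \ref{le:local}, and shrink. This gives a model that is \'etale over
$A$ and whose special fiber is open in $Z$. Replacing $A$ by it and enlarging
$k$, we are in the situation of \eqref{eq:gysin}.

The kernel of $\res$ has weight $1$, so $\res$ is injective on $H^1(A)_2$.
Write $\res(\omega)=\sum_ic_iD_i$. Its cycle class vanishes, so
$\sum_ic_i(D_i\cdot\Gamma)=0$ for every curve $\Gamma$ in $Z$. These linear
equations have integer coefficients. Hence $\res(\omega)$ is a $C$-linear
combination of numerically trivial divisors $D\in\bigoplus_i\bZ D_i$.

Numerically trivial line bundles on $Z$ are parametrized by a group scheme of
finite type \cite[Expos\'e XIII, \S4]{SGA6}. As $\widetilde k$ is finite, they
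are torsion. So a positive multiple of each $D$ equals $\DIV(\widetilde a)$
for some $a\in A$ with invertible reduction. By Example \ref{ex:dlog}, we have
$\dlog a\in H^1(A)_2$. The injectivity of $\res$ now shows that $\omega$ is a
linear combination of these classes.
\end{proof}

We use the following properties of Berkovich's sheaf $\Psi_X$
\cite[\S\S4.3, 4.5]{Berk07}. On a smooth curve, it consists of the sections of
$\sH^1_X$ supported on a discrete set of points $x$ with $s(x)=1$. In general,
it consists of the sections whose pullbacks to all smooth curves are of this
kind. Finally, $\Upsilon^1_X\cap\Psi_X=0$ \cite[Theorem 4.5.1 (i)]{Berk07}.

\begin{proof}[Proof of Theorem \ref{th:main} for the \'etale topology]
The decomposition, (i) and (iv) are Theorem \ref{th:weight}. The inclusion in
(ii) follows from Remark \ref{re:formal}.

For the equality in (ii), keep the notation of the proof of Theorem
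\ref{th:weight}, with $q=1$. By Steps 1 and 3 there, $M'_2$ is spanned by
classes $\dlog u$ and by classes $g^*\omega$, where
$g\colon(X',x')\to(Y_A,y_A)$ and $\omega$ has weight $2$. By Lemma
\ref{le:log}, it is spanned by the classes $\dlog u$ alone. By approximation
and Example \ref{ex:dlog}, we may take $u\in\cO_{X,\bar x}^*$. Now
\eqref{eq:bc} gives $M_2=\Upsilon^1_{X,\bar x}$.

For (iii), we know that $\sH^1_X=\sH^1_{X,1}\oplus\Upsilon^1_X$ and
$\Upsilon^1_X\cap\Psi_X=0$. So it is enough to prove
$\sH^1_{X,1}\subset\Psi_X$. By (iv), we may assume that $X$ is a curve over
$C$. Let $\omega$ be a section of weight $1$. By \cite[\S3.6]{Berk93}, every
point $x$ has arbitrarily small open neighborhoods $W$ of the following kind.
If $s(x)=0$, then $W$ is an open disc or annulus. If $s(x)=1$, then
$W\setminus\{x\}$ is a union of open discs and annuli. Choose $W$ so that
$\omega$ is represented by a form on it. On each of the discs, this form is
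exact. On each of the annuli, its class is a multiple of $\dlog t$, so it has
both weights $1$ and $2$ and must vanish. Thus the support of $\omega$ is
discrete and consists of points with $s(x)=1$.
\end{proof}

\begin{remark}
Property (iii) also holds if curves over arbitrary complete extensions $K'$ of
$C$ are allowed in the description of $\Psi_X$. Indeed, a section of weight
$1$ is \'etale locally a combination of pullbacks of forms $\alpha$ that are
pure of weight $1$ on tubes $V_\lambda$. By the argument above, it suffices to
show that $h^*\alpha$ has residue zero for every $K'$-morphism
$h\colon\{|t|=1\}\to V_\lambda$. By continuity of the residue, we may assume
that $h$ is given by Laurent polynomials. Such maps of bounded degree are
parametrized by an open subset of an affine space over $C$. The residue is an
analytic function on this subset. It vanishes at all $C$-points, and hence
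identically.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main} for the analytic topology]
Restrict the \'etale sheaves $\sH^q_{X,w}$ to open subsets of $X$. By
\eqref{eq:inv}, this gives a decomposition of the analytic sheaf $\sH^q_X$. It
inherits (i), the inclusion in (ii), the description of $\sH^1_{X,2}$ as a
restriction, and the compatibility with products and pullbacks.

For base change, let $x'\in X_C$ lie over $x$. Then $G_{x'}$ is the kernel of
the surjection $G_x\to\Gal(K^\ra/\fc_{X,x})$. Take $G_{x'}$-invariants in
\eqref{eq:bc} and apply Galois descent for vector spaces. This gives
$H^q(X,x)_w\otimes_{\fc_{X,x}}C\simeq H^q(X_C,x')_w$. The case of a general
$K'$ follows as before by extending scalars to $C$.

Finally, let $K=C$. A class $\omega\in H^1(X,x)_2$ equals $\sum_ic_i\dlog u_i$,
with $c_i\in C$, on a finite Galois cover of the germ $(X,x)$, say of degree
$n$. Averaging over the Galois group gives
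$\omega=n^{-1}\sum_ic_i\dlog\mathrm{Nm}(u_i)$. So $\omega$ lies in the
analytic stalk $\Upsilon^1_{X,x}$.
\end{proof}

The averaging argument needs the constants $c_i$ to be fixed by the Galois
group. The next example shows that its conclusion can fail otherwise.

\begin{example}\label{ex:counter}
Let $x$ be the Gauss point of the affine line $X$ over $\bQ_p$, so that
$\fc_{X,x}=\bQ_p$. Let $k/\bQ_p$ be the unramified quadratic extension, and
let $\theta,\theta'\in k^\circ$ be conjugates with distinct reductions. The form
\[\omega=\frac{\rd T}{(T-\theta)(T-\theta')}
=\frac1{\theta-\theta'}\dlog\frac{T-\theta}{T-\theta'}\]
is defined over $\bQ_p$, and its class lies in $\Upsilon^1$ over $k$.
Extension of scalars to $k$ is injective on stalks by \eqref{eq:inv}. So
$\omega$ has weight $2$ in every decomposition that is stable under base
change and gives weight $2$ to $\Upsilon^1$.

Now take residues along the annulus $\rho<|T-\theta|<1$, for $\rho$ close to
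$1$. Exact forms have residue zero, and the forms $\dlog u$ have integer
residues. Hence all classes in the analytic stalk $\Upsilon^1_{X,x}$ have
residue in $\bQ_p$. But $\omega$ has residue $1/(\theta-\theta')\notin\bQ_p$.
Therefore $\Upsilon^1_X\neq\sH^1_{X,2}$ in the analytic topology.
\end{example}

\end{document}
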